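\documentclass[a4paper]{amsart}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\kP}{\mathbf{k}\mathfrak{P}}
\newcommand{\kD}{\mathbf{k}\mathfrak{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MRalg}{\mathsf{MR}}
\newcommand{\LRalg}{\mathsf{LR}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cl}[2]{\langle #1, #2 \rangle}
\newcommand{\defn}[1]{\emph{#1}}

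\title[Existence and self-duality of Hopf algebras on arc diagrams]{Existence and self-duality of Hopf algebras \\ on decorated noncrossing arc diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud gave a sufficient condition for a decorated family of lattice congruences of the weak order to define a Hopf algebra. In characteristic zero, we show that this condition is necessary, and we determine when the algebra is free. For decorations by words on any finite alphabet, we also determine when it is cofree or self-dual: apart from the polynomial ring, this happens exactly when all upper arcs or all lower arcs are allowed. For instance, the twist algebras are self-dual, while the Cambrian and permutree algebras are not.
\end{abstract}

\maketitle

\section{Introduction}

A lattice congruence of the weak order groups permutations into intervals, which N.~Reading encoded by noncrossing arc diagrams~\cite{Rea15}. The sums over these intervals often span a Hopf subalgebra of the algebra~$\MRalg$ of C.~Malvenuto and C.~Reutenauer~\cite{MR95}. The sylvester congruence gives in this way the algebra~$\LRalg$ of J.-L.~Loday and M.~Ronco~\cite{LR98, HNT05}, and the recoil congruence gives the noncommutative symmetric functions. These examples already behave differently. The algebras~$\MRalg$ and~$\LRalg$ are free, cofree and self-dual~\cite{MR95, AS05, AS06, HNT05}, whereas the dual of the third one is the commutative algebra of quasi-symmetric functions.

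Two general constructions are known. N.~Reading~\cite{Rea05} proved that translational and insertional families of congruences define Hopf subalgebras of~$\MRalg$. Following the Cambrian and permutree algebras~\cite{CP17, PP18}, V.~Pilaud~\cite{Pil19} attached a congruence~$\Psi(X)$ to each element~$X$ of a decoration set~$\fX$. His main theorem states that the span~$\kD$ of the class sums is a Hopf algebra whenever~$\Psi$ is conservative (Definition~\ref{def:conservative}). Later, E.~Barnard and T.~McConville~\cite{BM18} determined which families coming from graph associahedra satisfy N.~Reading's conditions.

Both constructions only give sufficient conditions, and the structure of the resulting algebras has been studied one example at a time. For instance, multiplicative bases appear in~\cite{HNT05, CP17, PP18, Pil18}, and S.~Giraudo~\cite{Gir12} deduced the self-duality of the Baxter algebra from L.~Foissy's work on bidendriform bialgebras~\cite{Foi07}. To our knowledge, no criterion for cofreeness was available even without decorations, and the case of the Cambrian algebra was undecided.

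Over a field of characteristic zero, we strengthen the main theorem of~\cite{Pil19} in three ways:
\begin{enumerate}[(i)]
\item The space~$\kD$ is a Hopf subalgebra if and only if~$\Psi$ is conservative (Theorem~\ref{thm:iff}).
\item It is then a free algebra if and only if~$\fX$ is a free monoid (Theorem~\ref{thm:free}).
\item When~$\fX$ is the set of words on a finite alphabet and~$\kD$ is not the polynomial ring~$\K[x]$, it is cofree if and only if it is self-dual, if and only if~$\Psi$ allows all upper arcs or allows all lower arcs (Theorem~\ref{thm:cofree} and Corollary~\ref{coro:selfdual}).
\end{enumerate}
Most of our work goes into the necessity in~(iii). It cannot be read from dimensions: the Cambrian algebra is not cofree, although it has the same Hilbert series as the two-colored version of~$\LRalg$. Instead, we construct in the dual of~$\kD$ a cubic relation, modeled on the commutation of the quasi-symmetric functions of degrees one and two.

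The cofreeness criterion also holds for an arbitrary decoration set as soon as any two points are joined by an allowed arc. Some hypothesis is needed, as we show by a counterexample on unit interval graphs. We do not have a criterion covering all decoration sets.

Section~\ref{sec:background} gathers the results that we use. Section~\ref{sec:existence} proves~(i) and~(ii), and Section~\ref{sec:cofree} proves~(iii). Section~\ref{sec:applications} treats the classical examples and the counterexample.

\section{Arc ideals and decorated permutations}
\label{sec:background}

Except in Example~\ref{exm:char2}, the field~$\K$ has characteristic zero. We write~$[n] = \{1, \dots, n\}$ and~${]i,j[} = \{i+1, \dots, j-1\}$. Subwords need not be contiguous.

\subsection{Arc ideals}

We view the elements of~$[n]$ as \defn{points} on a horizontal line, and a permutation as a word on these points. The terms \defn{left} and \defn{right} always refer to the line, and the terms \defn{before} and \defn{after} to the word.

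An \defn{arc} on~$[n]$ is a triple~$(i,j,S)$ with~$1 \le i < j \le n$ and~$S \subseteq {]i,j[}$. It passes \defn{above} the points of~$S$ and \defn{below} the other points of~${]i,j[}$. It is \defn{upper} if~$S = {]i,j[}$, \defn{lower} if~$S = \varnothing$, and \defn{short} if~$j = i+1$. Its \defn{subarcs} are the arcs~$(i', j', S \cap {]i',j'[})$ with~$i \le i' < j' \le j$. An \defn{arc ideal} is a set of arcs closed under taking subarcs. For~$i < j$, the permutations~$UijV$ and~$UjiV$ are related by an \defn{exchange}, whose arc is~$(i, j, U \cap {]i,j[})$. Exchanges are the cover relations of the weak order.

\begin{theorem}[{\cite[Sect.~4]{Rea15}}]
\label{thm:Reading}
For an arc ideal~$\I$, let~$\equiv_\I$ be the equivalence relation generated by the exchanges whose arc is not in~$\I$. Then~$\I \mapsto {\equiv_\I}$ is a bijection from the arc ideals on~$[n]$ to the lattice congruences of the weak order on~$\fS_n$. Moreover:
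\begin{enumerate}[(i)]
\item Two permutations related by an exchange are congruent if and only if its arc is not in~$\I$.
\item A permutation is minimal in its class if and only if the arcs of all its descents are in~$\I$. These sets of arcs identify the classes with the noncrossing arc diagrams contained in~$\I$.
\end{enumerate}
\end{theorem}

We will work directly with classes. As for any congruence of a finite lattice, they are intervals, they form a poset, and the map sending a permutation to the minimum of its class is order-preserving.

\subsection{Decorated permutations}

The next definition is that of~\cite{Pil19}, with the normalizations that provide a unit, a counit and an antipode made explicit.

\begin{definition}
A \defn{decoration set} is a graded monoid~$\fX = \bigsqcup_{n \ge 0} \fX_n$ with~$\fX_0 = \{1\}$, together with \defn{selections}~$X|_R \in \fX_{|R|}$ for~$X \in \fX_m$ and~$R = \{r_1 < \dots < r_q\} \subseteq [m]$, such that
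\[
X|_{[m]} = X, \qquad (X|_R)|_S = X|_{\{r_s \,:\, s \in S\}}, \qquad (XY)|_{R \cup (S+m)} = (X|_R)(Y|_S)
\]
whenever these expressions make sense.
\end{definition}

The main example is the set~$A^*$ of words on a finite alphabet~$A$, with selections given by subwords. We then call the $i$th letter the \defn{color} of the point~$i$.

For~$\sigma \in \fS_{|R|}$, let~$\sigma_R$ be the word obtained by relabeling~$\sigma$ increasingly with the elements of~$R$. Write~$\bar R$ for the complement of~$R$. The space~$\kP$ has basis~$\F_{(\sigma, X)}$ with~$(\sigma, X) \in \bigsqcup_n \fS_n \times \fX_n$. By~\cite[Sect.~3.2]{Pil19}, it is a graded Hopf algebra for
\[
\F_{(\sigma, X)} \F_{(\tau, Y)} = \sum_{\rho} \F_{(\rho, XY)}
\qquad\text{and}\qquad
\Delta \F_{(\rho, Z)} = \sum_{\rho = \sigma_R \tau_{\bar R}} \F_{(\sigma, Z|_R)} \otimes \F_{(\tau, Z|_{\bar R})}.
\]
In the first sum, $\sigma \in \fS_m$ and~$\rho$ ranges over the permutations whose standardized subwords~$\rho_{\le m}$ and~$\rho_{>m}$, on the points of~$[m]$ and on the other points, are~$\sigma$ and~$\tau$. The smallest such~$\rho$ is denoted by~$\sigma \backslash \tau$.

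Let~$\Psi$ be any function sending each~$X \in \fX_n$ to an arc ideal on~$[n]$, whose arcs we call \defn{allowed}. For a class~$C$ of~$\equiv_{\Psi(X)}$, set~$\PP_{(C,X)} = \sum_{\sigma \in C} \F_{(\sigma, X)}$. Let~$\kD$ be the span of these elements. If~$R$ contains both endpoints of an arc~$\alpha$, let~$\alpha|_R$ be the arc obtained by erasing the points of~$\bar R$ and standardizing.

\begin{definition}[\cite{Pil19}]
\label{def:conservative}
The function~$\Psi$ is \defn{conservative} if
\begin{enumerate}
\item[(C1)] for~$X \in \fX_m$ and~$Y \in \fX$, the ideal~$\Psi(XY)$ contains~$\Psi(X)$ and the translate of~$\Psi(Y)$ by~$m$;
\item[(C2)] $\alpha|_R \in \Psi(Z|_R)$ for all~$\alpha \in \Psi(Z)$ and all~$R$ containing the endpoints of~$\alpha$.
\end{enumerate}
\end{definition}

\subsection{Free and cofree Hopf algebras}

A graded connected Hopf algebra is \defn{free} if it is a tensor algebra on a graded space, \defn{cofree} if it is a tensor coalgebra on a graded space, and \defn{self-dual} if it is isomorphic to its graded dual. In finite type, it is cofree if and only if its dual is free. We need two known facts.

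\begin{theorem}[\cite{Foi12}]
\label{thm:Foissy}
A free and cofree graded connected Hopf algebra of finite type is self-dual.
\end{theorem}

\begin{lemma}
\label{lem:subfree}
A graded Hopf subalgebra~$B$ of a free graded connected Hopf algebra~$H$ is free.
\end{lemma}

\begin{proof}
By~\cite[Thm.~4.4]{MM65}, $H$ is a free $B$-module. Since the augmentation ideal~$H_+$ is a free $H$-module, $0 \to H_+ \to H \to \K \to 0$ is a free resolution over~$B$. Hence~$\operatorname{Tor}_2^B(\K,\K) = 0$, so a minimal presentation of~$B$ has no relation.
\end{proof}

\section{Existence and freeness}
\label{sec:existence}

\subsection{Conservativity is necessary}

That conservative functions give Hopf subalgebras is the main theorem of~\cite{Pil19}. We include this direction below, because coproducts of class sums can have multiplicities and because we will need it term by term.

\begin{theorem}
\label{thm:iff}
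The subspace~$\kD$ is a subalgebra of~$\kP$ if and only if~\textup{(C1)} holds, and a subcoalgebra if and only if~\textup{(C2)} holds. Hence it is a Hopf subalgebra if and only if~$\Psi$ is conservative.
\end{theorem}

\begin{proof}
The product~$\PP_{(C,X)} \PP_{(C',Y)}$ is the sum of the~$\F_{(\rho, XY)}$ with~$\rho_{\le m} \in C$ and~$\rho_{>m} \in C'$. So~$\kD$ is a subalgebra if and only if the class of~$\rho$ always determines those of~$\rho_{\le m}$ and~$\rho_{>m}$. An exchange in~$\rho$ either fixes these two subwords, or acts on one of them as an exchange with the same arc up to translation. Every arc on~$[m]$ or on its complement occurs in this way. The first claim thus follows from Theorem~\ref{thm:Reading}\,(i).

Denote by~$\cl{\rho}{Z}$ the class of~$\rho$ for~$\Psi(Z)$. For~$X, Y, Z \in \fX$, consider the formal sum
\begin{equation}
\label{eq:sum}
\sum_{R \,:\, Z|_R = X, \; Z|_{\bar R} = Y} \cl{\sigma_R \tau_{\bar R}}{Z}.
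\end{equation}
The coefficient of a class~$C$ in~\eqref{eq:sum} is that of~$\F_{(\sigma, X)} \otimes \F_{(\tau, Y)}$ in~$\Delta \PP_{(C,Z)}$. So~$\kD$ is a subcoalgebra if and only if each sum~\eqref{eq:sum} depends on~$\sigma$ and~$\tau$ only through~$\cl{\sigma}{X}$ and~$\cl{\tau}{Y}$. An exchange in~$\sigma$ with arc~$\beta$ induces an exchange in~$\sigma_R \tau_{\bar R}$ whose arc~$\alpha$ satisfies~$\alpha|_R = \beta$, and likewise for~$\tau$. Under~(C2), each term of~\eqref{eq:sum} therefore depends only on the two classes.

Conversely, assume that~$\kD$ is a subcoalgebra. As selections compose, it suffices to prove~(C2) when~$\bar R$ is a single point~$c$. Suppose that~$\alpha \in \Psi(Z)$ but~$\alpha|_R \notin \Psi(Z|_R)$. Choose~$\sigma < \sigma'$ related by an exchange with arc~$\alpha|_R$, so that they are congruent. Assume first that~$\alpha$ does not pass above~$c$. Take~$X = Z|_R$, $Y = Z|_{\{c\}}$ and~$\tau = 1$, and replace~$\sigma$ by~$\sigma'$ in~\eqref{eq:sum}. Every term weakly increases in the poset of classes. The term indexed by~$R$ strictly increases, since it undergoes an exchange with arc~$\alpha$. Applying a strictly increasing integer function on this poset, we see that the sum has changed, a contradiction. If~$\alpha$ passes above~$c$, argue in the same way with the single point as the first factor.
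\end{proof}

\begin{example}
\label{exm:char2}
The hypothesis on the characteristic cannot be dropped. Let~$\fX$ be the free monoid on~$Z_1, \dots, Z_4$, with~$Z_n$ of degree~$n$, $Z_0 = 1$ and~$Z_n|_R = Z_{|R|}$. Let~$\Psi$ be the smallest function satisfying~(C1) for which~$\Psi(Z_2)$ and~$\Psi(Z_4)$ contain~$(1,2,\varnothing)$. It violates~(C2), since~$\Psi(Z_3) = \varnothing$. The algebra~$\kD$ is generated by the elements~$\F_1$, $\F_{12}$, $\F_{21}$, $\F_1^3$, $\F_{12}\F_1^2$, $\F_{21}\F_1^2$ of~$\MRalg$, each decorated by the~$Z_n$ of its degree. In characteristic two, $\F_1^2$ is primitive in~$\MRalg$. These generators and~$1$ then span a subcoalgebra, so~$\kD$ is a Hopf subalgebra.
\end{example}

\subsection{Freeness}

From now on, $\Psi$ is conservative. We use the classical multiplicative bases, as in~\cite{HNT05, CP17}.

\begin{theorem}
\label{thm:free}
The algebra~$\kD$ is free if and only if the monoid~$\fX$ is free.
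\end{theorem}

\begin{proof}
Let~$\mathfrak{M}$ be the set of pairs~$(\sigma, X)$ with~$\sigma$ minimal in its class, and let~$\E_{(\sigma, X)} = \sum_{\tau \ge \sigma} \F_{(\tau, X)}$. For~$(\sigma, X) \in \mathfrak{M}$, this sum runs over a union of classes, and these elements form a basis of~$\kD$ by triangularity. Comparing inversion sets gives~$\E_{(\sigma, X)} \E_{(\tau, Y)} = \E_{(\sigma \backslash \tau, XY)}$. By~(C1), (C2) and Theorem~\ref{thm:Reading}\,(ii), the pair~$(\sigma \backslash \tau, XY)$ is in~$\mathfrak{M}$ if and only if both~$(\sigma, X)$ and~$(\tau, Y)$ are. So~$\kD$ is the algebra of the monoid~$\mathfrak{M}$. The indecomposable elements of~$\mathfrak{M}$ generate it minimally, hence~$\kD$ is free if and only if~$\mathfrak{M}$ is.

By Levi's criterion, a graded monoid with trivial degree zero part is free if and only if every equality~$xy = x'y'$ with~$\deg x \le \deg x'$ implies~$x' = xw$ and~$y = wy'$ for some~$w$. Permutations under~$\backslash$ have this property. If~$\fX$ has it, so does the monoid of all pairs, and so does its submonoid~$\mathfrak{M}$, which is closed under taking factors. Conversely, the pairs whose permutation is an identity form a copy of~$\fX$ in~$\mathfrak{M}$ which is closed under taking factors.
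\end{proof}

\section{Cofreeness and self-duality}
\label{sec:cofree}

We now assume that each~$\fX_n$ is finite. We say that~$\Psi$ is
\begin{itemize}
\item \defn{essential} if every~$\Psi(X)$ contains all short arcs,
\item \defn{complete} if, for every~$X$, any two points are joined by an arc of~$\Psi(X)$,
\item \defn{rooted} if every~$\Psi(X)$ contains all upper arcs, or every~$\Psi(X)$ contains all lower arcs.
\end{itemize}
Each property implies the previous one. We call \defn{polynomial case} the case where~$\fX = A^*$ with~$|A| = 1$ and no arc is allowed. Then~$\kD = \K[x]$, which is cofree and self-dual.

\begin{theorem}
\label{thm:cofree}
If~$\Psi$ is rooted, then~$\kD$ is cofree. Conversely, assume that~$\kD$ is cofree, and that~$\fX = A^*$ or~$\Psi$ is complete. Then~$\Psi$ is rooted, except in the polynomial case.
\end{theorem}

Together with Theorems~\ref{thm:Foissy} and~\ref{thm:free}, this gives the following statement.

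\begin{corollary}
\label{coro:selfdual}
For~$\fX = A^*$, outside the polynomial case, the following are equivalent: $\kD$ is cofree; $\kD$ is self-dual; $\Psi$ is rooted.
\end{corollary}

Theorem~\ref{thm:cofree} is the conjunction of Propositions~\ref{prop:rooted}, \ref{prop:complete}, \ref{prop:essential} and~\ref{prop:words} below.

\subsection{Rooted functions}

The sufficiency follows from a classical argument on dendriform algebras~\cite{Ron00, LR06}.

\begin{proposition}
\label{prop:rooted}
If~$\Psi$ is rooted, then~$\kD$ is cofree.
\end{proposition}

\begin{proof}
Up to reversing all permutations, which reverses the coproduct, assume that all upper arcs are allowed. The arc of an exchange of the last two entries is upper, so the last entry is constant on each class. Hence~$\kD$ is stable under the operation~$x \triangleright y$ which retains the terms of~$xy$ whose last entry comes from~$y$. Let~$P$ be the space of primitive elements of~$\kD$. Tracking the last entry in~$\Delta(xp) = \Delta(x)\Delta(p)$ gives
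\[
\Delta(x \triangleright p) = (x \triangleright p) \otimes 1 + \sum x_{(1)} \otimes (x_{(2)} \triangleright p)
\]
for~$p \in P$, where~$1 \triangleright p = p$. Thus~$p_1 \otimes \dots \otimes p_r \mapsto (\cdots(p_1 \triangleright p_2) \cdots) \triangleright p_r$ is a coalgebra morphism from the tensor coalgebra on~$P$ to~$\kD$. It is injective on~$P$, hence injective. For surjectivity, take~$x \ne 0$ of positive degree. Its last nonzero iterated reduced coproduct lies in~$P^{\otimes r}$ for some~$r$. Subtract the image of this tensor from~$x$ and conclude by induction on~$r$.
\end{proof}

\subsection{Chains}

Let~$\Q$ be the graded dual of~$\kD$. The classes~$\cl{\rho}{Z}$ form a basis of~$\Q$. The product~$\cl{\sigma}{X} \cl{\tau}{Y}$ is the sum of~\eqref{eq:sum} over all~$Z$, and
\[
\Delta \cl{\rho}{Z} = \sum_{Z = XY} \cl{\rho_{\le m}}{X} \otimes \cl{\rho_{>m}}{Y}, \qquad \text{where } m = \deg X.
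\]
Each term of~\eqref{eq:sum} is well defined on classes. We can thus split the product as~$uv = u \prec v + u \succ v$, according to whether the leftmost point comes from~$u$ or from~$v$. We set
\[
u \smile v = u \prec v - v \succ u.
\]

\begin{definition}
A \defn{chain} on~$X \in \fX_n$ consists of \defn{joints}~$1 = t_0 < \dots < t_N = n$ with~$N \ge 1$, and of two words~$U, V$ such that~$UV$ lists each other point once. It stands for the element
\[
\big\langle U \, [\cdots[[t_0, t_1], t_2], \dots, t_N] \, V, \; X \big\rangle
\]
of~$\Q$, where the commutators of words are expanded linearly. The \defn{arcs} of the chain are the arcs $(t_{i-1}, t_i, U \cap {]t_{i-1}, t_i[})$ for~$i \in [N]$. The chain \defn{survives} if they are all allowed.
\end{definition}

A \defn{term} of a product of chains is a choice of an interleaving of their points on the line and of a decoration which restricts to theirs. Its value is obtained by relabeling the chains and concatenating them. The \defn{span} of a factor is the interval from its leftmost to its rightmost point. Each arc of a factor is stretched to an arc which passes above the points of earlier factors and below those of later factors. The factor \defn{survives} in the term if all its stretched arcs are allowed. By~(C2), survival persists when we erase points other than the joints of this factor.

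Suppose that~$X \in \fX_m$ and that~$\Psi(XY)$ contains the short arc~$(m, m+1, \varnothing)$. The relative order of~$m$ and~$m+1$ is then constant on classes. Let~$\partial_{X,Y}$ be the linear map which sends~$\cl{\rho}{XY}$ to~$\cl{\rho_{\le m}}{X} \otimes \cl{\rho_{>m}}{Y}$ when~$m$ comes before~$m+1$ in~$\rho$, and which kills all other basis elements.

\begin{lemma}
\label{lem:chains}
\begin{enumerate}[(i)]
\item A term of a product of one or more chains vanishes unless all its factors survive.
\item A nonempty sum of surviving chains with the same number of arcs is nonzero.
\item Chains are primitive. For chains~$u, v$, the reduced coproduct of~$u \prec v$ is~$u \otimes v$.
\item The map~$\partial_{X,Y}$ kills every term in which the spans of two factors contain both~$m$ and~$m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the stretched arc from~$t_{i-1}$ to~$t_i$ is not allowed. It is a subarc of the arc of any exchange of~$t_i$ with one of~$t_0, \dots, t_{i-1}$. So~$t_i$ commutes with these joints, and the $i$th commutator vanishes.

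(ii) In a chain with~$N$ arcs, the permutation with decreasing joints has coefficient~$(-1)^N$. Call its class the top class. Any other permutation of the chain has~$t_{i-1}$ before~$t_i$ for some~$i$. It is thus weakly below the permutation obtained from the decreasing one by exchanging~$t_i$ and~$t_{i-1}$. Since the chain survives, its class is strictly below the top class. Hence a class which is maximal among the top classes with a given decoration cannot cancel.

(iii) and~(iv) Suppose that a factor has joints~$t_{i-1} \le m < t_i$. Moving~$t_i$ across~$t_0, \dots, t_{i-1}$ changes neither~$\rho_{\le m}$ nor~$\rho_{>m}$. So the part of the coproduct which cuts between~$m$ and~$m+1$ kills the term. In~$u \prec v$, the only remaining cut separates~$u$ from~$v$, which proves~(iii). If~$(t_{i-1}, t_i) \ne (m, m+1)$, these moves also preserve the relative order of~$m$ and~$m+1$. This holds for at least one of the two factors in~(iv).
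\end{proof}

\subsection{A cubic relation}

For~$\omega \in \fS_3$, let~$\Pi_\omega(u \otimes v \otimes w)$ be the part of~$uvw$ where the leftmost points of~$u, v, w$ are in the same relative order as~$\omega_1, \omega_2, \omega_3$.

\begin{lemma}
\label{lem:cubic}
Let~$W \subseteq \Q$ be spanned by homogeneous linear combinations of chains, whose degrees~$d$ satisfy~$n \le d < 3n/2$ for some fixed~$n$. Let~$T \in W^{\otimes 3}$ be a nonzero symmetric tensor. Assume that
\begin{enumerate}[(i)]
\item the map~${\smile} : W \otimes W \to \Q$ is injective,
\item $\Pi_{213}(T) = \Pi_{231}(T)$ and~$\Pi_{312}(T) = \Pi_{132}(T)$.
\end{enumerate}
Then~$\Q$ is not free.
\end{lemma}

\begin{proof}
Write~$T = \sum T_1 \otimes T_2 \otimes T_3$. By~(ii),
\begin{equation}
\label{eq:cubic}
\sum T_1 (T_2 \prec T_3) = (\Pi_{123} + \Pi_{213} + \Pi_{312})(T) = (\Pi_{123} + \Pi_{231} + \Pi_{132})(T) = \sum (T_1 \prec T_2) T_3.
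\end{equation}
Suppose that~$\Q$ is free. By Lemma~\ref{lem:chains}\,(iii), $W$ and~$W \prec W$ generate a Hopf subalgebra~$B$, which is free by Lemma~\ref{lem:subfree}. Let~$W'$ be a graded complement of~$W^2$ in~$W^2 + (W \prec W)$. Both~$W$ and~$W'$ lie in degrees less than~$3n$, where~$B_+^2$ coincides with~$W^2$. So~$W \oplus W'$ is a minimal generating space, and~$B$ is its tensor algebra.

The right side of~\eqref{eq:cubic} has no component in~$W \otimes W'$, so neither has the left side. Contracting the first factor of~$T$ with a suitable linear form, we obtain a nonzero~$\xi \in W \otimes W$ with~${\prec}(\xi) \in W^2$. Write~${\prec}(\xi) = {\prec}(\eta) + {\succ}(\eta)$ with~$\eta \in W \otimes W$. Taking reduced coproducts gives~$\xi = \eta + \eta'$, where~$\eta'$ is~$\eta$ with its two factors swapped. Thus~${\smile}(\eta') = {\prec}(\eta') - {\succ}(\eta) = 0$. By~(i), we get~$\eta = 0$ and so~$\xi = 0$, a contradiction.
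\end{proof}

Call a decoration~$O$ an \defn{obstacle} if, whenever~$Z|_R = O$, no arc of~$\Psi(Z)$ passes above all points of~$R$, and none passes below all of them. In a term of a product of three chains, name the factors left, middle and right according to their leftmost points. The term is \defn{separated} if some points of the middle factor form an obstacle, and lie to the right of the span of the left factor and to the left of the span of the right factor. This does not depend on the order in which the factors are multiplied.

In a separated term, the left and right factors commute whenever they are consecutive in the product. Indeed, the whole obstacle then comes before both of them or after both of them. For a symmetric combination of triples of chains, the separated terms therefore contribute equally to the two sides of each equality of Lemma~\ref{lem:cubic}\,(ii).

\begin{corollary}
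\label{coro:oneChain}
Let~$u$ be a surviving chain on~$X \in \fX_n$ such that~$(n, n+1, \varnothing) \in \Psi(XX)$. If every term of~$u^3$ whose three factors survive is separated, then~$\Q$ is not free.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:chains} gives~$\partial_{X,X}(u \smile u) = u \otimes u \ne 0$. So Lemma~\ref{lem:cubic} applies to~$W = \K u$ and~$T = u^{\otimes 3}$.
\end{proof}

\subsection{Complete functions}

A \defn{decoration subset} of~$\fX$ is a submonoid stable under selections.

\begin{proposition}
\label{prop:complete}
If the restriction of~$\Psi$ to some decoration subset is complete but not rooted, then~$\kD$ is not cofree.
\end{proposition}

\begin{proof}
In this subset, choose a decoration missing an upper arc and one missing a lower arc. Their product~$O$ is an obstacle, by~(C2) and closure under subarcs. By completeness, there is a surviving chain~$u$ on~$OOO$ with a single arc, and the short arc required in Corollary~\ref{coro:oneChain} is allowed.

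Consider a term of~$u^3$ whose factors survive. The span of one factor cannot contain any of the three copies of~$O$ forming another factor. Suppose that a factor~$v$ starts to the left of a factor~$w$. Then~$v$ ends to the left of the rightmost point of the first copy of~$O$ in~$w$. In particular~$w$ ends to the right of~$v$, so~$w$ starts to the right of the leftmost point of the last copy of~$O$ in~$v$. The second copy of~$O$ in the middle factor thus lies between the two other spans, and Corollary~\ref{coro:oneChain} applies.
\end{proof}

\subsection{Short arcs}

For the rest of this section, $\fX = A^*$. By~(C1) and~(C2), whether an arc is allowed depends only on its shape and on the colors along it, endpoints included. For~$A' \subseteq A$, the classes decorated by words on~$A'$ span a Hopf subalgebra of~$\Q$. By Lemma~\ref{lem:subfree}, the freeness of~$\Q$ thus passes to subalphabets.

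\begin{proposition}
\label{prop:essential}
If~$\fX = A^*$ and~$\kD$ is cofree, then~$\Psi$ is essential, except in the polynomial case.
\end{proposition}

\begin{proof}
This is clear if~$|A| \le 1$. Suppose first that the short arc on the word~$\ca\cb$ is not allowed, for two distinct colors. We may assume that~$A = \{\ca, \cb\}$. The classes whose decoration is not of the form~$\cb^i \ca^j$ span an ideal~$J$ of~$\Q$. Such a decoration factors as~$XY$ with no allowed arc across the cut, and its classes then correspond bijectively to pairs of classes for~$X$ and~$Y$. Hence~$J$ contains no nonzero primitive element.

Let~$a = \cl{1}{\ca}$ and~$b = \cl{1}{\cb}$, which are free generators of~$\Q$. Then~$u = ba - ab$ is the chain on~$\cb\ca$. Let~$v$ be the component of~$u^2$ with decoration~$\cb\cb\ca\ca$. It is primitive, since every cut splits one of the two factors, and~$u^2 - v \in J$. So~$[u,v]$ is a primitive element of~$J$, and it vanishes. In a free algebra, commuting homogeneous elements of equal degree are proportional, so~$v \in \K u^2$. As~$u^2$ is not primitive, we get~$v = 0$ and~$u^2 \in J$. The primitive element
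\[
[u,[u,[u,a]]] = u^3 a - 3u^2 a u + 3 u a u^2 - a u^3
\]
then lies in~$J$, so it vanishes. This is absurd, since the monomial~$(ba)^3 a$ has coefficient~$1$ in it.

Hence all short arcs between distinct colors are allowed. Suppose that the short arc on~$\ca\ca$ is not. No allowed arc then covers two points of color~$\ca$, endpoints included, so~$\ca\ca$ is an obstacle. Take~$\cb \ne \ca$ and let~$u$ be the chain on~$\ca\cb\ca\cb$ with four joints. Each of its arcs has an endpoint of color~$\ca$, so a copy of~$u$ cannot start inside the span of a surviving copy. Corollary~\ref{coro:oneChain} gives a contradiction.
\end{proof}

\subsection{Rigid chains}

It remains to prove the following statement.

\begin{proposition}
\label{prop:words}
If~$\fX = A^*$ and~$\Psi$ is essential but not complete, then~$\kD$ is not cofree.
\end{proposition}

We may assume that~$\Psi$ is complete on every proper subalphabet. If~$|A| = 1$, allowed arcs have bounded length. Let~$u$ be a chain formed by a longest allowed arc. Its decoration is an obstacle and its surviving copies have disjoint spans, so Corollary~\ref{coro:oneChain} applies.

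Assume from now on that~$|A| \ge 2$. Long chains may now survive while overlapping deeply. We first build a chain whose copies can only overlap by a translation. We then cancel the deep overlaps by a polynomial which has a linear factor for each translation.

\subsubsection{Links and marks}

Fix a color~$\ca$, and a word~$\gamma$ listing each other color once. Fix also a word~$O$, of length~$h \ge 2$, whose extreme points are joined by no allowed arc. No allowed arc covers an occurrence of~$O$ as a subword, endpoints included. In particular, $O$ is an obstacle. Call an interval \defn{full} if it contains all colors. Any~$h$ disjoint full intervals together contain~$O$.

A \defn{zone} of a word is a maximal nonempty interval without the color~$\ca$. A \defn{link} is a surviving chain with three arcs whose extreme points have color~$\ca$. A link has fewer than~$3h$ disjoint full intervals, since at most two of them contain an inner joint and each arc covers at most~$h-1$.

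For~$m \ge 1$, let~$z(m)$ be the largest number of zones containing the subword~$\gamma^m$ in a link. Such a zone and the next point form a full interval, so~$z(m) < 3h$. Moreover~$z(m) \ge 1$, because~$\ca \gamma^{m+1} \ca$ carries a link whose first and last arcs are short. As~$z(m)$ is nonincreasing, we can fix~$m$ and~$z \ge 1$ such that~$z(M) = z$ for all~$M \ge m$. A zone is \defn{rich} if it contains~$\gamma^m$. We fix the constants
\[
k = h+z+1, \qquad k_1, k_2, k_3 \ge 2k \text{ pairwise coprime}, \qquad c = k_1k_2k_3 + k + 1, \qquad C = 3c + 2k,
\]
and a multiple~$\ell \ge 2C + k$ of~$2z$. Finally, we fix~$M > \max(6hm, 12\ell^2 + 6)$.

Choose a link~$\lambda$ with~$z$ zones containing~$\gamma^M$. In each of them, \defn{mark} a point having a subword~$\gamma^{3hm}$ on each side within the zone. Let~$u$ be the surviving chain obtained by gluing~$\ell/z$ copies of~$\lambda$ along their extreme points. Its marks are~$r_1 < \dots < r_\ell$, and its $i$th \defn{slot} is~${]r_i, r_{i+1}[}$. Every slot is full. Two slots whose indices differ by at least~$k$ meet no common copy of~$\lambda$, and an occurrence of~$O$ lies between them.

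\begin{lemma}
\label{lem:rigid}
Add colored points to~$u$, each placed before or after all joints, and assume that~$u$ survives. Then the marks lie in~$\ell$ distinct rich zones, and no other rich zone meets the span of~$u$.
\end{lemma}

\begin{proof}
Zones do not cross the ends of the copies of~$\lambda$, so consider a single copy. With the points added in its span, it is still a link. On each side of a mark, within its old zone, we find~$3h$ disjoint intervals containing~$\gamma^m$. One of them is not full, so it avoids~$\ca$ and lies in a rich zone. The zones obtained from different marks are distinct, as an old point of color~$\ca$ separates them. But a link has at most~$z$ rich zones. So the two zones obtained from one mark coincide, hence contain this mark, and there is no other rich zone.
\end{proof}

Consider two copies of~$u$ which survive in the same term, with marks~$r_i$ and~$r'_j$. By Lemma~\ref{lem:rigid}, each span contains~$\ell$ consecutive rich zones and meets no other. Slot~$i$ of the first copy \defn{matches} slot~$j$ of the second if~$r_i$ and~$r'_j$ lie in the same zone, and so do~$r_{i+1}$ and~$r'_{j+1}$. Two copies sharing~$e \ge 1$ rich zones have~$e-1$ consecutive pairs of matching slots.

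\begin{lemma}
\label{lem:match}
\begin{enumerate}[(i)]
\item Matching slots contain the same points of color~$\ca$. This remains true when points are added, as long as both copies survive.
\item If the three factors of a term of~$u^3$ survive, and any two share fewer than~$C$ rich zones, then this term is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because zones avoid~$\ca$. After points are added, the zone of~$r'_j$ is still rich and still meets the span of the first copy. It thus contains a mark of the first copy. This mark was already in the zone of~$r'_j$, so it is~$r_i$. The same applies to~$r'_{j+1}$, so the slots still match.

(ii) The three blocks of~$\ell$ rich zones are ordered as the leftmost points of the factors. So at least~$\ell - 2C \ge k$ consecutive marks of the middle factor lie between the two other spans. The slots between these marks contain~$O$.
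\end{proof}

\subsubsection{Cancellation of deep overlaps}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Consider the chain formed by two copies of~$\lambda$, one of its first~$z$ slots, and one of the two options ``before all joints'' and ``after all joints''. We ask how many points of color~$\ca$ can be added in this slot, with this option, so that the chain survives.

\smallskip\noindent
\emph{Case 1: this number is bounded for some slot and some option.}
Split~$u$ into consecutive pairs of copies of~$\lambda$, and add the maximal number of points in this slot of each pair. We obtain a surviving chain~$\tilde u$ in which every $2z$th slot is saturated. Suppose that two surviving copies of~$\tilde u$ share more than~$2z$ rich zones. Each of them then has a saturated slot matching a slot of the other. By Lemma~\ref{lem:match}\,(i), this saturated slot contains a point of color~$\ca$ of the other copy. This contradicts maximality, for the earlier copy if the option is ``after'' and for the later copy otherwise. Since~$2z < C$, Lemma~\ref{lem:match}\,(ii) shows that Corollary~\ref{coro:oneChain} applies to~$\tilde u$.

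\smallskip\noindent
\emph{Case 2: this number is always unbounded.}
We construct~$W$ and~$T$ as in Lemma~\ref{lem:cubic}. For~$p \in [3]$, set
\[
I_p = \{ i \in {]k, \ell[} \,:\, i \equiv 0 \bmod k_p \}
\qquad\text{and}\qquad
J_p = \{ j \in {]k, \ell[} \,:\, j \equiv k \bmod k_p \}.
\]
The sets~$\{1\}$, $I_p$ and~$J_p$ are disjoint, and any two elements of their union differ by at least~$k$. Take commuting variables~$x_{p,i}$ for~$i \in I_p$ and~$y_{p,j}$ for~$j \in J_p$. Given a monomial~$\mu$ in the variables with first index~$p$, add the following points of color~$\ca$ to~$u$:
\begin{itemize}
\item $p$ points in slot~$1$, placed after all points of~$u$,
\item one point in slot~$i$ for each factor~$x_{p,i}$ of~$\mu$, placed after all points of~$u$,
\item one point in slot~$j$ for each factor~$y_{p,j}$ of~$\mu$, placed before all points of~$u$.
\end{itemize}
Fix the order of the new points in the permutation, and let~$w_p(\mu)$ be the sum of the chains obtained from all ways to position them on the line within their slots. New points in different slots are separated by an occurrence of~$O$, so they commute in any term of any product. The chosen order is therefore irrelevant.

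The slots that we use meet no common copy of~$\lambda$. By the assumption of Case~2, some chain of~$w_p(\mu)$ thus survives, and~$w_p(\mu) \ne 0$ by Lemma~\ref{lem:chains}. By Lemma~\ref{lem:rigid}, the decoration of any surviving chain of~$w_p(\mu)$ determines~$(p, \mu)$: count the points of color~$\ca$ between consecutive rich zones. Hence the elements~$w_p(\mu)$ are linearly independent. Consider the polynomial
\[
D = \prod_{p \ne q} \; \prod_{i \in I_p} \; \prod_{j \in J_q} (x_{p,i} - y_{q,j}) = \sum_\mu d_\mu \, \mu_1 \mu_2 \mu_3,
\]
where~$(p,q)$ ranges over ordered pairs, and~$\mu_p$ is the part of the monomial~$\mu$ with first index~$p$. Its degree is at most~$6\ell^2$. Let~$W$ be the span of the~$w_p(\mu)$ with~$\deg \mu \le 6\ell^2$, and let
\[
T = \sum_{(p,q,s) \in \fS_3} \; \sum_\mu d_\mu \; w_p(\mu_p) \otimes w_q(\mu_q) \otimes w_s(\mu_s).
\]
This tensor is symmetric and nonzero. The degrees in~$W$ lie between~$n = \deg u \ge M$ and~$n + 6\ell^2 + 3 < 3n/2$. It remains to check the two conditions of Lemma~\ref{lem:cubic}.

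\smallskip\noindent
\emph{Condition~(i).}
Let~$w, w'$ be basis elements of~$W$. Consider a nonzero term of~$w \smile w'$ whose decoration has~$2\ell$ rich zones. Every zone meets the span of a factor, so the two factors share no rich zone. The first~$\ell$ rich zones thus belong to~$w$, the rightmost point belongs to~$w'$, and the slots of each factor contain no point of the other. In particular, the decoration determines the pair~$(w, w')$.

It therefore suffices to find a nonzero component of~$w \smile w'$ with~$2\ell$ rich zones. Let~$w_X$ and~$w'_Y$ be nonzero components of~$w$ and~$w'$, with decorations~$X$ and~$Y$. The word~$XY$ has~$2\ell$ rich zones. In a nonzero term with this decoration, either~$w$ lies entirely to the left of~$w'$, or both spans cross the cut between~$X$ and~$Y$. Lemma~\ref{lem:chains}\,(iv) thus gives~$\partial_{X,Y}(w \smile w') = w_X \otimes w'_Y \ne 0$.

\smallskip\noindent
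\emph{Condition~(ii).}
Fix~$(p,q,s) \in \fS_3$. Erasing the new points in a term of~$w_p(\mu_p) w_q(\mu_q) w_s(\mu_s)$ gives a term of~$u^3$, its \defn{skeleton}, which determines the relative position of the three spans. Terms with a separated skeleton are separated. By the symmetry of~$T$, they contribute equally to both sides of~(ii).

Fix a skeleton which is not separated, and call its factors~$p$, $q$, $s$. Let~$\Theta(\mu)$ be the sum of the terms of~$w_p(\mu_p) w_q(\mu_q) w_s(\mu_s)$ with this skeleton, and extend~$\Theta$ linearly. We claim that~$\Theta(D) = 0$, which will finish the proof. By Lemma~\ref{lem:chains}\,(i), we may assume that the three factors of the skeleton survive. By Lemma~\ref{lem:match}\,(ii), two of them share at least~$C$ rich zones.

Suppose first that~$p$ and~$q$ share at least~$c$ rich zones. They have~$k_1k_2k_3$ consecutive pairs of matching slots whose indices exceed~$k$. By the Chinese remainder theorem, some slot~$i \in I_p$ of~$p$ matches a slot~$j \in J_q$ of~$q$. Let~$\nu$ be any monomial. In~$\Theta(x_{p,i} \, \nu)$, place the point associated to the extra variable last in the factor~$p$. In~$\Theta(y_{q,j} \, \nu)$, place it first in the factor~$q$. These are the same position in the permutation. The two sums then differ only in that this point must lie in slot~$i$ of~$p$ for the first one, and in slot~$j$ of~$q$ for the second one. By Lemma~\ref{lem:match}\,(i), these constraints are equivalent whenever~$p$ and~$q$ survive, and all other terms vanish. So~$\Theta$ kills all multiples of~$x_{p,i} - y_{q,j}$, and in particular~$D$. The same argument applies if~$q$ and~$s$ share at least~$c$ rich zones.

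Otherwise, $p$ and~$s$ share at least~$C$ rich zones, while~$p$ and~$q$ share fewer than~$c$. The span of~$q$ then lies to the left of the mark~$r_c$ of~$p$, or to the right of its mark~$r_{\ell-c+1}$. So for~$c+k \le i \le \ell-c-k$, an occurrence of~$O$ lies between slot~$i$ of~$p$ and the span of~$q$. At least~$C - 1 - 2(c+k-1) > c$ consecutive slots in this range match slots of~$s$. Among them, some slot~$i \in I_p$ matches a slot~$j \in J_s$. A point in this slot commutes with all points of the factor~$q$, so it can be moved from the end of the factor~$p$ to the beginning of the factor~$s$. As before, $\Theta$ kills all multiples of~$x_{p,i} - y_{s,j}$, and the claim follows.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Families of congruences}

Consider one congruence~$\equiv_n$ on each~$\fS_n$, that is, a function~$\Psi$ on the words over a single letter. In the terms of~\cite{Rea05}, this family is \defn{translational} if~$\equiv_{m+n}$ restricts to~${\equiv_m} \times {\equiv_n}$ on the permutations~$\sigma \backslash \tau$. It is \defn{insertional} if the class of~$\sigma_R \tau_{\bar R}$ depends only on~$R$ and on the classes of~$\sigma$ and~$\tau$. The \defn{sign word} of an arc records, from left to right, a~$+$ for each point that it passes above and a~$-$ for each point that it passes below. We obtain a converse to~\cite[Coro.~1.4]{Rea05}, together with the structure of all these algebras.

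\begin{corollary}
The following are equivalent:
\begin{enumerate}[(i)]
\item the class sums of~$(\equiv_n)_{n \ge 0}$ span a Hopf subalgebra of~$\MRalg$,
\item the family is translational and insertional,
\item there is a set~$L \subseteq \{+,-\}^*$, closed under subwords, such that an arc is allowed if and only if its sign word is in~$L$.
\end{enumerate}
This Hopf algebra is free. It is cofree, or equivalently self-dual, if and only if~$L$ is infinite or empty.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:iff}, (i) means that~$\Psi$ is conservative. This is a restatement of~(iii). It implies~(ii) by the proof of Theorem~\ref{thm:iff}, and~(ii) implies~(i) by~\cite{Rea05}. A set closed under subwords is infinite if and only if it contains all powers of~$+$ or all powers of~$-$. We conclude by Theorem~\ref{thm:free} and Corollary~\ref{coro:selfdual}.
\end{proof}

\begin{example}
Besides~$\MRalg$, $\LRalg$ and the Baxter algebra~\cite{LR12, Gir12}, the algebras of acyclic $k$-twists~\cite{Pil18} and of generic rectangulations~\cite{Mee19} are cofree and self-dual. The algebras of sashes~\cite{Law14} and of $k$-descent schemes~\cite{NRT11} are neither.
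\end{example}

\subsection{Cambrian trees and permutrees}

The permutree algebra~\cite{PP18} uses four colors, which forbid arcs to pass above a point, below it, on both sides, or on neither side. The Cambrian algebra~\cite{CP17} uses the first two. Its function~$\Psi$ is complete but not rooted. Corollary~\ref{coro:selfdual} and Proposition~\ref{prop:complete} thus give the following statement.

\begin{corollary}
The permutree algebra on a subset of the four colors is cofree, or equivalently self-dual, if and only if all these colors let arcs pass above, or all let arcs pass below. In particular, the Cambrian algebra and the full permutree algebra are neither cofree nor self-dual. Moreover, $\kD$ is never cofree when~$\fX$ contains the Cambrian decorations as a decoration subset.
\end{corollary}

The last statement applies to the connected version of the algebra on all arc ideals of~\cite[Sect.~4.3]{Pil19}.

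\subsection{Unit interval graphs}

We finally show that the converse in Theorem~\ref{thm:cofree} fails for general decoration sets. A graph on~$[n]$ is a \defn{unit interval graph} if, for each edge~$\{i < j\}$, the vertices~$i, \dots, j$ form a clique. These graphs form a decoration set for shifted disjoint union and induced subgraphs, which are the operations of M.~Guay-Paquet's Hopf algebra of Dyck paths~\cite{GP16}. Let~$\Psi(G)$ consist of all arcs whose endpoints are adjacent in~$G$. This function is conservative. Its classes are the acyclic orientations of~$G$, each edge being directed from its earlier to its later endpoint.

Let~$\bar G$ be obtained from~$G$ by adding all edges~$\{i, i+1\}$. The connected unit interval graphs form a second decoration set, for the same two operations followed by~$G \mapsto \bar G$. On this set, the same function~$\Psi$ is conservative and essential.

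\begin{proposition}
For these two decoration sets, $\kD$ is cofree although~$\Psi$ is not rooted.
\end{proposition}

\begin{proof}
The path on three vertices shows that~$\Psi$ is not even complete. We first prove that~$\Q$ is free for the set of all unit interval graphs.

Let~$\pi(j)$ be the largest~$i < j$ not adjacent to~$j$, or~$0$ if there is none. Two vertices~$i < j$ are adjacent if and only if~$i > \pi(j)$, and~$\pi$ is an arbitrary weakly increasing map with~$\pi(j) < j$. Viewing~$\pi$ as a parent map identifies our graphs with plane forests, labeled level by level from left to right. Each level is a clique, and edges only join equal or consecutive levels. The level of~$j$ is the largest size of an independent set with maximum~$j$.

For two acyclic orientations~$g$ and~$g'$, define~$g \circ g'$ by putting the forest of~$g$ to the left of that of~$g'$, and directing all mixed edges from~$g$ to~$g'$. This defines a free monoid. Indeed, an element factors uniquely into indecomposables, by cutting its sequence of trees wherever all crossing edges go from the first part to the second.

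Call an edge~$\{i < j\}$ \defn{bad} if it is directed from~$j$ to~$i$ within a level, or from~$i$ to~$j$ between two levels. Compare orientations lexicographically by three statistics: the sum of the levels of the vertices, the number of bad edges, and the opposite of the number of edges. We claim that~$g = g_1 \circ \dots \circ g_r$ is the unique smallest term of the product~$g_1 \cdots g_r$ in~$\Q$.

In any term, the level of a vertex is at least its level in its own factor, with equality in~$g$. Suppose that equality holds for all vertices. The bad edges inside the factors are then the same as in~$g$, and~$g$ has no bad mixed edge. Suppose that our term has none either. Since levels are cliques, each level lists the vertices of~$g_1, \dots, g_r$ in this order, so the interleaving is that of~$g$. The parent of a vertex in its own factor is not adjacent to it, so the graph of our term is contained in that of~$g$. This proves the claim. By triangularity, the products of indecomposable elements form a basis of~$\Q$, which is thus free.

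The map~$\F_{(\sigma, G)} \mapsto \F_{(\sigma, \bar G)}$ is a Hopf morphism. It sends the first algebra~$\kD$ onto the second, since each class for~$G$ is a union of classes for~$\bar G$, and~$\bar G = G$ when~$G$ is connected. The dual of the second algebra is therefore a Hopf subalgebra of~$\Q$, and it is free by Lemma~\ref{lem:subfree}.
\end{proof}

\end{document}
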